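\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\title{On higher homotopy groups of full moduli spaces of positive scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a closed oriented manifold $M$ carries a metric of positive scalar curvature with a non-zero Killing field which vanishes on a submanifold of dimension at least four. We prove that the space of positive scalar curvature metrics on $M$ modulo all diffeomorphisms has infinite dimensional rational homotopy groups in the degrees $5,9,13,\dots$. This applies to spheres and to connected sums of products of two spheres, in all dimensions at least six.

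For spin manifolds without circle actions we also show that, under a cohomological assumption, classes detected by the index survive division by the orientation-preserving diffeomorphisms, even if finite symmetries are present.
\end{abstract}

\section{Introduction}

Let $M$ be a closed connected oriented manifold of dimension $n$. We write $\cR(M)$ for its space of Riemannian metrics, with the $C^\infty$-topology, and $\cR^+(M)$ for the subspace of metrics of positive scalar curvature (psc). There are three standard quotients,
\[
\cR^+(M)\longrightarrow\cM^+_{ob}(M)\longrightarrow\cM_0^+(M)\longrightarrow\cM^+(M).
\]
They are formed with the diffeomorphisms fixing a point and its tangent space, with the group $\Diff_0(M)$ of orientation-preserving diffeomorphisms, and with all of $\Diff(M)$. The first group acts freely. The other two quotients are singular at metrics with symmetries, and much less is known about them.

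Botvinnik, Hanke, Schick and Walsh \cite{BHSW} found non-trivial higher homotopy groups of $\cM^+(M)$ for specially constructed manifolds without circle actions. Building on \cite{HSS} and \cite{BERW}, Wiemeler \cite[Theorem 1.1]{W1} proved that for spin manifolds with $n\geq6$ the map
\[
\pi_k(\cR^+(M),g_0)\otimes\Q\to\pi_k(\cM^+_{ob}(M),[g_0])\otimes\Q
\]
is non-zero whenever $k=4s-n-1>2n$. He obtained the same for $\cM_0^+(M)$ provided that no non-trivial finite group acts effectively on $M$ preserving the orientation. For spheres and highly connected manifolds his result on $\cM_0^+(M)$ is confined to the fundamental group \cite[Theorem 1.2]{W1}. Later results on higher homotopy groups, such as those in \cite{He} and \cite{KPT}, concern $\cM^+_{ob}(M)$ or $\cR^+(M)$.

Our main theorem treats the full moduli space of manifolds with continuous symmetries. It needs no spin structure and no lower bound on the degree in terms of $n$, and it gives infinite rank.

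\begin{theorem}\label{thm:main}
Let $g_0\in\cR^+(M)$ have a non-zero Killing field whose zero set has a component of dimension at least four. Then for every $j\geq1$ the composition
\[
\pi_{4j+1}(\cM_0^+(M),[g_0])\otimes\Q\to\pi_{4j+1}(\cM^+(M),[g_0])\otimes\Q\to H_{4j+1}(\cM^+(M);\Q)
\]
has infinite dimensional image.
\end{theorem}

\begin{cor}\label{cor:sphere}
Let $n\geq6$ and $j\geq1$, and let $g_0$ be the round metric. Then the groups $\pi_{4j+1}(\cM^+(S^n),[g_0])$ and $\pi_{4j+1}(\cM_0^+(S^n),[g_0])$ have infinite rank.
\end{cor}

We know of no earlier proof that any higher homotopy group of $\cM^+(S^n)$ or $\cM_0^+(S^n)$ is non-zero. The corollary also holds for $n=5$, as we explain in Section~\ref{sec:proofs}.

Theorem~\ref{thm:main} applies to the standard metrics on $\CP^m$ for $m\geq3$, on $\mathbb{H}P^m$ for $m\geq2$, and on the Cayley plane. A circle action with a fixed component of codimension two always preserves a psc metric \cite{W2}. So for $n\geq6$ and a suitable $g_0$ the theorem covers all quasitoric manifolds, all products $S^a\times P$ with $a\geq2$ and $P$ closed, connected and oriented, and all connected sums of these. In particular it covers the highly connected manifolds $\#^g(S^a\times S^a)$ with $a\geq 3$.

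When there are no Killing fields we prove the following.

\begin{theorem}\label{thm:finite}
Let $M$ be spin, $n\geq6$, $g_0\in\cR^+(M)$ and $k=4s-n-1$ with $s\in\Z$. Assume that no psc metric on $M$ has a non-zero Killing field. Then
\[
\pi_k(\cR^+(M),g_0)\otimes\Q\to\pi_k(\cM_0^+(M),[g_0])\otimes\Q
\]
is non-zero in each of the following cases:
\begin{enumerate}
\item $k\geq2n$, and the orientation-preserving isometries of all psc metrics act trivially on $H^*(M;\Q)$;
\item $k$ is sufficiently large, and $H^*(M;\Q)$ vanishes in odd degrees.
\end{enumerate}
\end{theorem}

The first case contains the statement on $\cM_0^+(M)$ in \cite[Theorem 1.1]{W1}. It also applies to every exotic homotopy $\CP^3$. Such a manifold has a psc metric \cite{GL} and no circle action \cite{De}, and its cohomology ring has no non-trivial orientation-preserving automorphism.

The two theorems do not cover all psc manifolds. For instance, we say nothing in general when Killing fields occur but all have small zero sets. Nor do we decide whether the classes of \cite{BERW} survive in $\pi_k(\cM_0^+(S^n))$ for $k>1$. The classes in Theorem~\ref{thm:main} are of a different kind: they are created by the singularities of the moduli space.

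To construct them we change a circle action near a fixed point by adding a homology sphere to the fixed set. The old and the new invariant metric are joined by a path of psc metrics, and rotating this path gives a family over $S^2$. Doing so at $2j+1$ points gives a map $(S^2)^{2j+1}/S^1\to\cM_0^+(M)$. We detect it by the way it meets the metrics invariant under the most complicated of the resulting actions.

Several ingredients are borrowed. Actions on spheres built from contractible manifolds go back to Montgomery and Samelson \cite{MS}. Essential homology spheres were used to study $\cR(M)/\Diff(M)$, in a different way, by Nabutovsky and Weinberger \cite{NW}. The path of metrics comes from a theorem of Walsh \cite{Wa}. Excluding circle actions by means of the fundamental group, and comparing the moduli space rationally with the Borel construction, are ideas from \cite{BHSW}. The proof of Theorem~\ref{thm:finite} extends the degree argument of \cite[Lemma 2.3]{W1} to bundles over rational homology spheres.

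Section~\ref{sec:spheres} provides the homology spheres and the actions, and Section~\ref{sec:families} the families of metrics. In Section~\ref{sec:slice} we derive the detecting homomorphisms from the slice theorem. Both theorems are proved in Section~\ref{sec:proofs}. Homology and cohomology are singular, with rational coefficients unless others are indicated. Homology spheres are integral ones.

\section{Homology spheres and circle actions}\label{sec:spheres}

We begin with the homology spheres that will be added to the fixed set.

\begin{lemma}\label{lem:sigma}
For every $d\geq4$ there is a compact contractible smooth $(d+1)$-manifold $C$ such that the classifying map $\Sigma\to B\pi_1(\Sigma)$ of $\Sigma=\partial C$ is an isomorphism in integral homology.
\end{lemma}

\begin{proof}
By \cite[Theorem 3]{Ke}, every smooth homology $4$-sphere bounds a contractible manifold. For $d\geq5$ the same is true after connected sum with a homotopy sphere. So it suffices to find a homology sphere with the stated property. For $d=4$ we take an aspherical one \cite{RT}.

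Let $d\geq5$. By the finite version of the Kan--Thurston theorem \cite{Ma}, there is a finite aspherical complex $K$ with the integral homology of $S^d$. Its plus construction $K^+$ is homotopy equivalent to $S^d$. By a theorem of Hausmann and Vogel \cite{HV} (see also \cite[Section 2]{NW}), every class in the image of the Hurewicz map $\pi_d(K^+)\to H_d(K;\Z)$ is represented by a map from a smooth homology sphere to $K$. This gives a homology equivalence $\Sigma'\to K$.

We correct the fundamental group as in \cite{Ke}. Attach $1$- and $2$-handles to $\Sigma'\times I$ to get a spin cobordism $W$ over $K$ with $\pi_1(W)\cong\pi_1(K)$. Then $H_*(W,\Sigma';\Z)$ is concentrated in degree two, where it is free and equal to $H_2(W;\Z)$. The inclusion of the new boundary into $W$ is $3$-connected, and $H_2(\pi_1(K);\Z)=0$. Hence a basis of $H_2(W;\Z)$ is represented by disjoint embedded $2$-spheres in the new boundary. Their normal bundles are trivial because $W$ is spin. Attaching $3$-handles along them gives a homology cobordism over $K$ from $\Sigma'$ to a manifold $\Sigma$. The dual handles have index at least $d-2\geq3$, so $\pi_1(\Sigma)\cong\pi_1(K)$.
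\end{proof}

We fix such a $\Sigma$ in each dimension $d\geq4$.

\begin{lemma}\label{lem:F}
Let $F_0$ be a closed connected oriented $d$-manifold, and let $F=F_0\,\#\,\ell\Sigma$ with $\ell\geq2$.
\begin{enumerate}
\item Every smooth circle action on $F$ is trivial.
\item Let $E\to B$ be an oriented $F$-bundle over a connected CW complex of dimension at most three, which restricts to $S^2\times F$ over a subcomplex $S^2\subset B$. Then there is $\omega\in H^d(E)$ whose restriction to $S^2\times F$ is the pullback of the orientation class of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\pi_1(\Sigma)$ as a free product of freely indecomposable groups. Exactly one factor $\Gamma$ has the homology of $S^d$, and the others are acyclic. Decompose
\[
\pi=\pi_1(F)=\pi_1(F_0)*\pi_1(\Sigma)^{*\ell}
\]
in the same way, and kill all factors which are isomorphic neither to $\Gamma$ nor to $\Z$. The quotient is $\Lambda=\Gamma^{*a}*\Phi$, with $a\geq2$ and $\Phi$ free. The image of $[F]$ in $H_d(\Lambda)$ is non-zero. Both $\pi$ and $\Lambda$ are non-trivial free products, so their centers are trivial.

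(1) For a circle action on $F$, let $\pi'$ be the quotient of $\pi$ by the central subgroup generated by an orbit. By \cite[Theorem 1.1]{BH}, the map $H_*(F)\to H_*(\pi')$ factors through $H_*(F/S^1)$. Here $\pi'=\pi$, so $H_d(F/S^1)\neq0$. The orbit space of a non-trivial action has dimension $d-1$. Hence the action is trivial.

(2) By Kurosh's theorem, automorphisms permute the conjugacy classes of those indecomposable free factors which are not infinite cyclic. So $\Lambda$ is a characteristic quotient of $\pi$, and $\Aut(\Lambda)$ acts on $H_d(\Lambda;\Z)=\Z^a$ through the finite group of signed permutations. The monodromy fixes the image of $[F]$. By averaging we find a monodromy invariant class $\omega_0\in H^d(\Lambda)$ with value $1$ on $[F]$.

Conjugation gives a homomorphism $\pi_1(E)\to\Aut(\Lambda)$ covering $\pi_1(B)\to\Out(\Lambda)$. Let $E'\to B$ be the pullback of the fibration $B\Aut(\Lambda)\to B\Out(\Lambda)$. Its fiber is $B\Lambda$, since $\Lambda$ has trivial center. We obtain a map $E\to E'$ over $B$ which is the natural map $F\to B\Lambda$ on fibers.

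Since $d\geq4$, we have
\begin{equation}\label{eq:gap}
H^{d-1}(\Lambda)=H^{d-2}(\Lambda)=0.
\end{equation}
So the differentials $d_2$ and $d_3$ in the Serre spectral sequence of $E'$ vanish on $\omega_0$. The later ones vanish because $\dim B\leq3$. Thus $\omega_0$ extends to $E'$, and we let $\omega$ be the pullback of an extension to $E$.

Over $S^2$ the fibration $E'$ is trivial, and $H^d(S^2\times B\Lambda)=H^d(B\Lambda)$ by \eqref{eq:gap}. Hence $\omega|_{S^2\times F}$ is the pullback of $\omega_0$ under a map $S^2\times F\to B\Lambda$. As the target is aspherical, this map factors through $F$ up to homotopy.
\end{proof}

Next we realize $\Sigma$ as a fixed set in a sphere.

\begin{lemma}\label{lem:action}
Let $V\neq0$ be an orthogonal $S^1$-representation without trivial summand, and let $n=d+\dim V$. There are smooth circle actions $\lambda_0,\lambda_1$ on $S^n$ and a smooth path $h_t$, $t\in[0,1]$, in $\cR^+(S^n)$ such that:
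\begin{enumerate}
\item $h_0$ is round, and $\lambda_i$ preserves $h_i$ for $i=0,1$;
\item the fixed sets of $\lambda_0$ and $\lambda_1$ are $S^d$ and $\Sigma$, both with normal representation $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We round corners equivariantly. Let $\lambda_0$ be the linear action on $\partial(D^{d+1}\times D(V))$, and let $\lambda_1$ be the action on
\[
\partial(C\times D(V))=\Sigma\times D(V)\cup C\times S(V).
\]
The fixed sets are as stated. By van Kampen's theorem $\partial(C\times D(V))$ is simply connected.

Choose a handle decomposition of $C$ with one $0$-handle $D^{d+1}$ and no $(d+1)$-handle. Multiply it by $D(V)$ and remove the $0$-handle. This gives an equivariant cobordism $W$ from $\lambda_0$ to $\lambda_1$ with handles of index at most $d\leq n-2$. The corresponding surgeries have codimension at least three. They are performed on spheres in the fixed set, and $S^1$ acts orthogonally on the normal discs.

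The Gromov--Lawson construction \cite{GL} is equivariant in this situation; see \cite[Section 2]{Ha} and \cite[Section 2.1]{BHSW}. Applied to $h_0$ and these handles, it yields a $\lambda_1$-invariant psc metric $h_1$.

Now forget the action. The h-cobordism theorem gives $W\cong S^n\times I$. The main theorem of \cite{Wa} concerns the cylinder over a closed simply connected manifold of dimension $n\geq5$, with a Morse function whose critical points have index at most $n-2$. It states that the metric which the Gromov--Lawson construction produces at the far end is isotopic through psc metrics to the initial one (see also \cite{Fr}). This provides the path $h_t$.
\end{proof}

\section{Families of connected sums}\label{sec:families}

We need the connected sum of psc metrics \cite{GL} in a form which is visibly natural under isometries. Let $h$ be a psc metric in dimension $n\geq3$, let $x$ be normal coordinates at a point, and put $r=|x|$. Fix a smooth function $\psi\colon[0,\infty)\to[0,1]$ which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $\tau>0$ and $0<2\rho<\epsilon$, put $\chi=\psi(r/\epsilon)$ and $\beta=\psi(r/\rho)$. On the complement of the point define
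\[
h'=\bigl(1-\beta+\tau\chi\, r^{1-n/2}\bigr)^{4/(n-2)}\bigl((1-\beta)h+\beta|dx|^2\bigr).
\]
This metric does not depend on the choice of normal coordinates. It equals $h$ for $r\geq2\epsilon$, and it is the round cylinder $\tau^{4/(n-2)}r^{-2}|dx|^2$ for $r\leq\rho$.

It has positive scalar curvature if $\epsilon$, $\tau$ and $\rho$ are chosen small, in this order. Indeed,
\[
\Delta_h r^{1-n/2}=-\tfrac14(n-2)^2\,r^{-1-n/2}\,(1+O(r^2)),
\]
so for small $\epsilon$ the formula for a conformal change gives positivity on $2\rho\leq r\leq\epsilon$. A small $\tau$ gives positivity on $\epsilon\leq r\leq2\epsilon$. On $\rho\leq r\leq2\rho$, in the coordinates $x/\rho$, the metric converges in $C^2$ to the cylinder as $\rho\to0$. The three parameters can be chosen uniformly in compact families.

Given two pointed psc manifolds and a linear isometry $\alpha$ between their tangent spaces, we use the same parameters on both. We cut at $r=\rho/2$ and glue by $x\mapsto(\rho/2)^2\alpha(x)/|x|^2$. The result is a psc connected sum which depends smoothly on the data. Isometries of the summands whose differentials intertwine the gluing maps induce isometries of the sums.

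\begin{lemma}\label{lem:round}
For small $\rho$, the connected sum of a psc manifold $(M,g)$ with finitely many round spheres lies in the path component of $[g]$ in $\cM_0^+(M)$.
\end{lemma}

\begin{proof}
Each attached sphere forms, together with its cylinder, an $O(n)$-invariant disc. The coordinates $x$ on the $M$-side of the cylinder therefore extend to a conformal identification of this disc with the Euclidean ball $r\leq\rho$. So the sum is isometric to a psc metric on $M$ conformal to $g^{(1)}$, where
\[
g^{(s)}=g+s\beta(|dx|^2-g),\qquad s\in[0,1],
\]
near each of the chosen points.

Since $|dx|^2-g=O(r^2)$, the metrics $g^{(s)}$ converge uniformly to $g$ as $\rho\to0$, and their scalar curvatures stay bounded. They equal $g$ outside the balls $r\leq2\rho$. The H\"older and Sobolev inequalities give $\int_{r\leq2\rho}f^2\leq c\rho^2\|f\|_{H^1}^2$. Hence for small $\rho$ all $g^{(s)}$ have positive conformal Laplacian. Conformal change by the normalized first eigenfunctions turns $g^{(s)}$ into a path of psc metrics. Finally, two psc metrics in one conformal class are joined by linear interpolation of the factors $u$ in $u^{4/(n-2)}g^{(s)}$.
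\end{proof}

We view $S^2$ as $[0,1]\times S^1$ with the boundary circles collapsed to two poles $0$ and $1$, and let $S^1$ act by rotation. The diagonal action on $(S^2)^m$ is free away from the \emph{vertices} $v\in\{0,1\}^m$. We put $|v|=\sum v_i$.

\begin{lemma}\label{lem:family}
Let $S^1$ act effectively and isometrically on a psc manifold $(M,g)$, and let $F_0$ be a fixed component of dimension $d\geq4$. For every $m$ there is a smooth oriented $M$-bundle over $(S^2)^m$, with a fiberwise psc metric and a lift of the circle action preserving this metric, such that:
\begin{enumerate}
\item the fibers lie in the path component of $[g]$ in $\cM_0^+(M)$;
\item near a vertex $v$ the family is equivariantly isometric to the constant family with fiber an $S^1$-manifold $(M_v,g_v)$;
\item the fixed set of $M_v$ is that of $M$, with $F_0$ replaced by $F_0\,\#\,|v|\Sigma$.
\end{enumerate}
\end{lemma}

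\begin{proof}
Let $V$ be the normal representation of $F_0$. The normal bundle of $F_0$ is complex, so $F_0$ is orientable. Choose distinct points $x_1,\dots,x_m\in F_0$ and equivariant isometries $T_{x_i}M\cong\R^d\oplus V$ compatible with an orientation of $F_0$.

Take $\lambda_0,\lambda_1,h_t$ from Lemma~\ref{lem:action}. Choose points $y_t\in S^n$ and linear isometries
\[
e_t\colon\R^d\oplus V\to(T_{y_t}S^n,h_t),
\]
depending smoothly on $t$, such that for $t=0,1$ the point $y_t$ is fixed by $\lambda_t$ and $e_t$ is equivariant. This is possible because the orientations of $e_0$ and $e_1$ can be matched by a reflection of $\R^d$. We make $h_t,y_t,e_t$ constant near $t=0$ and $t=1$.

For $(t,z)\in[0,1]^m\times(S^1)^m$, let $M(t,z)$ be the connected sum of $(M,g)$ with the spheres $(S^n,h_{t_i})$. The $i$-th sphere is attached at $x_i$ using the isometry $e_{t_i}\circ z_i^{-1}$. An element $w\in S^1$ gives an isometry $M(t,z)\to M(t,wz)$, by the given action on $M$ and the identity on the spheres.

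Suppose that $t_i$ is close to $b\in\{0,1\}$. Applying $\lambda_b(z_i)$ to the $i$-th sphere identifies $M(t,z)$ isometrically with the manifold in which $(t_i,z_i)$ is replaced by $(b,1)$. These identifications commute for different $i$, so the family descends to $(S^2)^m$. After the identification, $w$ acts on the $i$-th sphere by $\lambda_b(wz_i)\lambda_b(z_i)^{-1}=\lambda_b(w)$. So the action descends as well, and $M_v$ is the equivariant connected sum of $M$ with the spheres $(S^n,\lambda_{v_i})$. This proves (2) and (3). Claim (1) follows from Lemma~\ref{lem:round}, applied at $v=0$.
\end{proof}

For $m\geq2$ let $Q=(S^2)^m/S^1$. It is the union of a compact oriented $(2m-1)$-manifold $Q_0$ and small cones around the vertices. The base $L_v$ of each cone is a copy of $\CP^{m-1}$, over which the orbit map is the Hopf fibration. In particular there is a fundamental class $[Q]\in H_{2m-1}(Q)$.

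\begin{lemma}\label{lem:Q}
The class $[Q]$ lies in the image of the rational Hurewicz map.
\end{lemma}

\begin{proof}
As the orbit space of a circle action on a simply connected manifold, $Q$ is simply connected \cite[Chapter II.6]{Br}. The ring $H^*_{S^1}((S^2)^m)$ is free over $H^*(BS^1)$. By the localization theorem it injects into the equivariant cohomology of the vertices. Therefore $\tilde H^*(Q)\to H^*_{S^1}((S^2)^m)$ is zero. The restriction $\tilde H^*(Q)\to H^*(Q_0)$ factors through this map, so it is zero too. Hence the collapse $Q\to Q/Q_0$ is injective in homology.

Now $Q/Q_0$ is a wedge of suspensions of $\CP^{m-1}$, so it is rationally a wedge of spheres. Composing the collapse with the projection to a suitable subwedge gives a homology isomorphism. Thus $Q$ is rationally a wedge of spheres.
\end{proof}

\section{The moduli space near metrics with circle symmetry}\label{sec:slice}

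In this section $G$ is $\Diff(M)$ or $\Diff_0(M)$, the set $\cR\subset\cR(M)$ is open and $G$-invariant, and $\cM=\cR/G$. We use Ebin's slice theorem \cite{Eb} in the following form (compare \cite[Section 4]{W1}). The stabilizer $H$ of a metric $g\in\cR$ is a compact Lie group. There are arbitrarily small $H$-invariant sets $S\subset\cR$, equivariantly contractible to $g$, for which $G\times_HS\to\cR$ is an open embedding. The \emph{charts} $S/H$ are contractible and form a basis of the topology of $\cM$.

Let $X=EG\times_G\cR$, and let $p\colon X\to\cM$ be the projection. For a space over $\cM$, a subscript $U$ denotes the part over $U\subset\cM$. Over a chart we have $X_{S/H}=EG\times_HS\simeq BH$.

\begin{lemma}\label{lem:local}
Let $f\colon P\to P'$ be a continuous surjection. If $f^{-1}(O)\to O$ is a rational homology equivalence for all $O$ in a basis of the topology of $P'$, then so is $f$.
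\end{lemma}

\begin{proof}
The basis and its preimage are open covers in which every finite intersection of members is a union of members. By \cite[Proposition 4.6]{DI}, $P'$ and $P$ are weakly equivalent to the homotopy colimits of these covers, ordered by inclusion. Homotopy colimits preserve rational homology equivalences.
\end{proof}

In particular $p$ is a rational homology equivalence over every open set on which the stabilizers are finite.

Now let $T\subset G$ be a circle subgroup, with normalizer $N$. Let $Z\subset\cM$ be the image of the set $\cR^T$ of $T$-invariant metrics in $\cR$. We use Milnor's models $ET\subset EN\subset EG$ and put $Y=EN\times_N\cR^T$. Let
\[
X'=X\cup(Y\times[0,1])\cup Z
\]
be the double mapping cylinder of $X\leftarrow Y\to Z$. Then $p$ extends to $p'\colon X'\to\cM$.

\begin{lemma}\label{lem:cylinder}
Assume that $\Iso(g)$ has rank one for every $g\in\cR^T$. Then $Z$ is closed, and
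\[
p'_*\colon H_*(X',X_{\cM\setminus Z})\to H_*(\cM,\cM\setminus Z)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
If a chart $S/H$ meets $Z$, then $H$ contains a conjugate of $T$, so the center of the chart lies in $Z$. Hence $Z$ is closed.

Let $O=S/H$ be a chart centered at some $g\in\cR^T$. Every circle in $H$ is conjugate in $H$ to $T$. This has two consequences. First, the stabilizers over $O\setminus Z$ are finite. Second, $(G\cdot S)^T=N\cdot S^T$. Indeed, if $\phi s$ is fixed by $T$, then $\phi^{-1}T\phi=hTh^{-1}$ for some $h\in H$, so that $\phi h\in N$ and $h^{-1}s\in S^T$.

The map $G\times S\to G\cdot S$ is closed because $H$ is compact. Hence so is its restriction to $N\times S^T$. We get a homeomorphism $(G\cdot S)^T\cong N\times_{N\cap H}S^T$.

The contraction of $S$ also contracts $S^T$ and $Z\cap O$. So $Y_O\to X_O$ is equivalent to $B(N\cap H)\to BH$. The fiber $H/(N\cap H)$ of this map is the space of maximal tori of $H$, which is a point or $\R P^2$. Therefore $Y_O\to X_O$ is a rational homology equivalence, and $X'_O$ is rationally acyclic.

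Let $U$ be the union of all such charts. It has a basis consisting of these charts and of charts in $U\setminus Z$, and the latter have finite stabilizers. By Lemma~\ref{lem:local}, $p'$ is a rational homology equivalence over $U$ and over $U\setminus Z$. The claim follows by excision.
\end{proof}

Under the assumption of the lemma we define $\Theta_T$ to be the composition
\begin{equation}\label{eq:theta}
\begin{split}
H_k(\cM)\to H_k(\cM,\cM\setminus Z)&\cong H_k(X',X_{\cM\setminus Z})\\
&\to H_k(X',X)\xrightarrow{\partial}H_{k-1}(Y)\to H_{k-1}(BN).
\end{split}
\end{equation}
Here $\partial$ is excision followed by the boundary map for the mapping cylinder of $Y\to Z$. The next lemma supplies non-zero elements in the target.

\begin{lemma}\label{lem:BN}
Suppose that a component $F$ of $M^T$ has the form considered in Lemma~\ref{lem:F}. Then $H_{4j}(BT)\to H_{4j}(BN)$ is injective for all $j$.
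\end{lemma}

\begin{proof}
Let $N'\subset N$ consist of the elements which centralize $T$ and preserve $F$ together with its orientation. It is an open subgroup of finite index. Give the normal bundle $\nu$ of $F$ the complex structure for which all weights of $T$ are positive. Then $N'$ acts on $\nu$ by complex bundle maps.

We first show that $H_2(BT)\to H_2(BN')$ is injective. If not, then $S^2\subset BT\to BN'$ extends to a connected complex $B$ of dimension at most three in which $S^2$ is rationally null-homologous. Let $\varpi\colon E\to B$ be the associated $F$-bundle. It carries a complex vector bundle $\nu_E$ induced by $\nu$.

Over $S^2$ we have $E=S^2\times F$ and $c_1(\nu_E)=wu+c_1(\nu)$. Here $u$ generates $H^2(S^2;\Z)$, and $w>0$ is the sum of the weights. With $\omega$ as in Lemma~\ref{lem:F}(2), the fiber integral
\[
\varpi_!(c_1(\nu_E)\,\omega)\in H^2(B)
\]
restricts to $wu\neq0$ on $S^2$. This is a contradiction.

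So some $\xi\in H^2(BN')$ restricts to a generator $u$ of $H^2(BT)$. Every element of $N$ acts on $T$ as the identity or by inversion. Hence the transfer of $\xi^{2j}$ to $BN$ restricts on $BT$ to
\[
\sum_{N/N'}(\pm u)^{2j}=[N:N']\,u^{2j}\neq0.\qedhere
\]
\end{proof}

\section{The proofs of Theorems~\ref{thm:main} and \ref{thm:finite}}\label{sec:proofs}

We keep the notation of Sections~\ref{sec:families} and \ref{sec:slice}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=\Diff(M)$, and let $\cR$ be the union of the $G$-translates of the path component of $g_0$ in $\cR^+(M)$. Then $\cM$ is the path component of $[g_0]$ in $\cM^+(M)$.

Let $d$ be the largest dimension of a fixed component of a circle subgroup of $\Iso(g)$, as $g$ ranges over $\cR$. The flow of the given Killing field is dense in a torus, and every circle in this torus fixes the zero set. So $d\geq4$. Choose a metric $g$ in the path component of $g_0$, a circle in $\Iso(g)$ and a fixed component $F_0$ of dimension $d$.

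Put $m=2j+1$ and $k=2m-1=4j+1$. For $\ell\geq0$, take the family of Lemma~\ref{lem:family} over $(S^2)^{m+\ell}$ and restrict it to $(S^2)^m\times\{1\}^\ell$. Since the circle acts by isometries between the fibers, the family defines a continuous map
\[
q_\ell\colon Q\to\cM_0^+(M)
\]
into the component of $[g_0]$. We take the cones so small that $q_\ell$ is constant on each of them. Let $c_\ell\in H_k(\cM)$ be the image of $[Q]$. By Lemma~\ref{lem:Q} it lies in the image of the composition in the theorem. It remains to show that the $c_\ell$ are linearly independent.

At a vertex $v\in\{0,1\}^m$ of the $\ell$-th family, $\ell+|v|$ copies of $\Sigma$ have been added to $F_0$. Identify the fiber over the top vertex $(1,\dots,1)$ with $M$, and let $T_\ell\subset G$ be the circle acting on it. It has a fixed component $F=F_0\,\#\,(\ell+m)\Sigma$.

We check that $T_\ell$ satisfies the assumption of Lemma~\ref{lem:cylinder}. Let $T'\supset T_\ell$ be a torus of isometries of some metric in $\cR$. It preserves $F$, and it acts trivially on $F$ by Lemma~\ref{lem:F}(1). If $\dim T'\geq2$, the kernel of a weight of its normal representation contains a circle. That circle has a fixed component of dimension at least $d+2$, contrary to the choice of $d$. So $T'=T_\ell$, as required. We write $N_\ell$, $Z_\ell$ and $\Theta_\ell$ for the objects associated with $T_\ell$.

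Consider a vertex $v$ of the $\ell'$-th family with $\ell'+|v|<\ell+m$. We claim that $q_{\ell'}(v)$ does not map to $Z_\ell$. Otherwise the fiber over $v$ has an isometry group of rank one, and its circle action is conjugate to $T_\ell$. But the sum of the ranks of the fundamental groups of the fixed components is a conjugacy invariant. By Grushko's theorem it increases strictly with each added copy of $\Sigma$. This proves the claim.

Over $Q_0$ each family descends to a bundle of Riemannian manifolds. Such a bundle is a principal $G$-bundle with an equivariant map to $\cR$. Choosing also an equivariant map to $EG$, we obtain a lift $\tilde q_{\ell'}\colon Q_0\to X$ of the map $Q_0\to\cM$ given by $q_{\ell'}$.

If $\ell'<\ell$, all cones are mapped into $\cM\setminus Z_\ell$. The image of $c_{\ell'}$ in $H_k(X',X_{\cM\setminus Z_\ell})$ is then represented by $\tilde q_{\ell'}$ on $(Q_0,\partial Q_0)$. It vanishes in $H_k(X',X)$, so
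\begin{equation}\label{eq:zero}
\Theta_\ell(c_{\ell'})=0\qquad\text{for }\ell'<\ell.
\end{equation}

If $\ell'=\ell$, only the cone at the top vertex is mapped to $Z_\ell$. Let $L\cong\CP^{2j}$ be its base, and let $g'\in\cR^{T_\ell}$ be the metric at this vertex. By Lemma~\ref{lem:family}(2), the bundle over $L$ is $S^{2m-1}\times_{T_\ell}(M,g')$. Since $EG$ is contractible, we can choose $\tilde q_\ell$ so that its restriction to $L$ is
\[
L\to BT_\ell=ET_\ell\times_{T_\ell}\{g'\}\to Y\to X,
\]
where the first map classifies the Hopf fibration. The map $L\times[0,1]\to Y\times[0,1]\to X'$ sends $L\times\{1\}$ to the point $[g']\in Z_\ell$. So it extends $\tilde q_\ell$ over the top cone, to a lift with values in $X'$.

We evaluate \eqref{eq:theta} on this lift. Up to sign, $\Theta_\ell(c_\ell)$ is the image of $[L]$ under $L\to BT_\ell\to BN_\ell$. The class $[L]$ generates $H_{4j}(BT_\ell)$, so $\Theta_\ell(c_\ell)\neq0$ by Lemma~\ref{lem:BN}. Together with \eqref{eq:zero}, this shows that the $c_\ell$ are linearly independent.
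\end{proof}

Corollary~\ref{cor:sphere} follows by taking a rotation with fixed set $S^{n-2}$. The proof gives two further pieces of information.

First, if $d=n-2$, then $d$ is maximal among all circle actions on $M$. We may then define $\Theta_\ell$ with $\cR=\cR(M)$. So the $c_\ell$ remain independent in the homology of $\cR(M)/\Diff(M)$. In particular $\pi_{4j+1}(\cR(S^n)/\Diff(S^n))$ has infinite rank.

Second, the argument covers $S^5$, with $d=3$ and $F_0=S^3$. Beyond $d\geq3$, the assumption $d\geq4$ was used only in Lemma~\ref{lem:sigma} and in \eqref{eq:gap}. For $\Sigma$ we take the Brieskorn sphere $\Sigma(2,5,7)$, which is aspherical and bounds a contractible manifold \cite{AK}. Then \eqref{eq:gap} holds because the free factor $\Phi$ is trivial.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $G=\Diff_0(M)$, and let $\cR\subset\cR^+(M)$ be the preimage of the path component $\cM$ of $[g_0]$ in $\cM_0^+(M)$. All stabilizers are finite. By Lemma~\ref{lem:local}, the pullback of $p\colon X\to\cM$ to the universal cover of $\cM$ is a rational homology equivalence. The Serre spectral sequence then shows that the homotopy fiber $B_0$ of $p$ is rationally acyclic.

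We use \cite[Theorem A]{BERW}. It says that on a compact spin $n$-manifold, with a fixed psc metric on the boundary, the index difference
\[
A_k\colon\pi_k(\cR^+)\to KO_{4s}\cong\Z
\]
is non-zero for every base point. After an isotopy, $g_0$ is a torpedo metric on some disc in $M$ \cite{Wa}. Applying the theorem to this disc, we get $f\colon S^k\to\cR^+(M)$ with $A_k(f)\neq0$ which varies the metric only on the disc. By the cut-and-paste invariance of the index difference \cite[Section 3]{BERW}, $A_k(f)$ has the same value for every spin structure on $M$.

Suppose that the image of $f$ in $\pi_k(\cM)$ has finite order. After passing to a multiple it is zero. Then $S^k\to\cR\to X$ lifts to $B_0$. Use the lift to form $B=B_0\cup D^{k+1}$, which has the rational homology of $S^{k+1}$. Contracting $f$ linearly in $\cR(M)$ extends $B_0\to X$ to a map $B\to EG\times_G\cR(M)$. So we have an oriented $M$-bundle $\varpi\colon E\to B$ with a fiberwise metric which is psc over $B_0$. Let $T_\varpi$ be its vertical tangent bundle, and put
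\[
\kappa=\varpi_!\hat A_s(T_\varpi)\in H^{k+1}(B).
\]

We show that $\kappa\neq0$. Let $B'\to B$ be the fibration whose fibers are the spaces of spin structures on the fibers of $E$, and let $B_0'$ be its part over $B_0$. Its fiber is equivalent to $H^1(M;\Z/2)\times\R P^\infty$, so in rational homology it behaves like a finite covering. Let $b\in H_{k+1}(B')$ be the transfer of the generator of $H_{k+1}(B)$. The image of $b$ in $H_{k+1}(B',B_0')$ is a sum of lifts of $(D^{k+1},S^k)$, one for each spin structure on $M$.

The fiberwise Dirac operators over $B'$ are invertible over $B_0'$. Over every finite CW pair mapping to $(B',B_0')$ they therefore have a relative index class in $KO^{-n}$. By the definition of the index difference, this class equals $A_k(f)$ on each lifted disc. Hence its Pontrjagin character is non-zero on $b$. By the family index theorem this value is a multiple of $\langle\kappa,b\rangle$. Thus $\kappa\neq0$.

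It remains to show that $\kappa=0$ in both cases of the theorem.

(1) Let $G'\subset G$ be the open normal subgroup acting trivially on $H^*(M)$. It contains all stabilizers. By the slice theorem, $\cR/G'\to\cM$ is a covering with group $G/G'$. Its pullback to $X$ describes the monodromy on $H^*(M)$. Since $B_0\to\cM$ is null-homotopic, this monodromy is trivial over $B_0$, and hence over $B$. As $k\geq2n$, the Serre spectral sequence gives $H^i(E)=0$ for $n<i\leq2n$.

The Pontrjagin classes of $T_\varpi$ have degree at most $2n$. Every monomial in them of degree greater than $n$ is divisible by a monomial with degree in $(n,2n]$, and therefore vanishes. So $\kappa=0$.

(2) If $H^*(M)$ vanishes in odd degrees, then by \cite[Theorem A]{RW} the fiber integrals of characteristic classes of the vertical tangent bundle generate a finitely generated subalgebra of $H^*(BG)$. For large $k$, the class $\kappa$ is therefore a sum of products of classes of positive degree. Such products vanish in $H^*(B)$, so again $\kappa=0$.
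\end{proof}

\end{document}
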